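\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Bell proved that a strictly ergodic Cantor action of a countable group with property PHP has a completely selfless reduced crossed product, provided that the action has dynamical comparison. The crossed product then has stable rank one, strict comparison, a unique quasitracial state, and real rank zero. We give a short proof of this theorem, in which one application of the Hahn--Banach theorem takes the place of the tower partitions and the matrix averaging. The proof makes no use of dynamical comparison, so that hypothesis can be removed.
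\end{abstract}

\title{Selfless Cantor crossed products without comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Strict comparison, stable rank one and real rank zero measure how closely a simple tracial C$^*$-algebra resembles a $\mathrm{II}_1$ factor. Outside the nuclear setting, a principal route to the first two is Robert's notion of \emph{selflessness} \cite{Rob25}. Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell \cite{AGKP25} used it to prove strict comparison for the reduced C$^*$-algebras of free groups. Ozawa \cite{Oza25} then showed that $C^*_\lambda(G)$ is completely selfless whenever $G$ has a combinatorial property called PHP. Examples of such groups are the nonamenable free products, and the C$^*$-simple groups that are acylindrically hyperbolic or linear \cite{Oza25,Vig26}.

Ozawa's method has since been carried over to crossed products. Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert \cite{GJKPR26} treat approximately inner actions. Flores, Klisse, \'O Cobhthaigh, and Pagliero \cite{FKOP26} treat actions for which the group elements supplied by PHP also average the coefficient algebra. The work closest to ours is that of Bell \cite[Theorem A]{Bel26}, who proved the following theorem under the additional assumption that the action has dynamical comparison.

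\begin{thmx}\label{T:main}
Suppose that a countable discrete group $G$ with property PHP acts minimally and uniquely ergodically on the Cantor set $X$. Then $C(X)\rtimes_\lambda G$ is completely selfless. It has stable rank one, strict comparison, a unique quasitracial state, and real rank zero.
\end{thmx}

With comparison removed, the remaining dynamical hypotheses are also necessary.

\begin{corx}\label{C:iff}
Suppose that a countable discrete group $G$ with property PHP acts on the Cantor set $X$, preserving a Borel probability measure of full support. Then $C(X)\rtimes_\lambda G$, with the induced trace, is selfless if and only if the action is minimal and uniquely ergodic.
\end{corx}

To describe the proof, write $A=C(X)\rtimes_\lambda G$, and let $E:A\to C(X)$ and $\tau$ be the canonical expectation and trace. Property PHP yields an operator $T$ for which $T+T^*$ is close to $A$ and $T^*yT\approx\tau(y)1$, but the second relation is available only when $E(y)$ is close to a scalar. Bell's idea is to move a given finite set $F\subset A$ into this position first. He finds a unitary $w$ with $E(w^*xw)\approx\tau(x)1$ for $x\in F$, and passes from $T$ to $wTw^*$. Most of his proof goes into constructing $w$. It requires a partition of $X$ into balanced towers, built from comparison, followed by a two-stage averaging lemma for matrices and a patching argument over the tower bases. Toyota \cite{Toy26} has since constructed such unitaries for almost periodic actions with connected closure.

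We keep Bell's idea but dispense with the unitary. It is enough to have finitely many elements $b_k\in A$ such that
\begin{equation}\label{E:intro}
 E(b_k^*xb_k)\in\Cb1\quad(x\in F),\qquad h:=\sum_k b_kb_k^*\approx1 .
\end{equation}
No individual $b_k$ has to average anything. Each one comes from a piecewise translation, not required to be injective, of $X$ into a clopen set on which the functions $E(x)$ are constant. A separation argument shows that these can be weighted so that $h\approx1$. For widely separated elements $g_{kl}\in G$, the operator
\[
 V=\sum_{k,l}b_ku_{g_{kl}}\,T\,u_{g_{lk}}^*b_l^*
\]
then satisfies $V^*xV\approx\tau(xh)h\approx\tau(x)1$, simply because $\tau$ is a trace. The symmetry in $k$ and $l$ keeps $V+V^*$ close to $A$.

We use no result of \cite{Bel26}. As there, we quote Ozawa's criterion for complete selflessness and Robert's theorem on its consequences. The operator $T$ is Ozawa's, and the argument for real rank zero is R{\o}rdam's; we include proofs for both. The duality between equidecomposition and invariant measures behind Lemma~\ref{L:transport} is a classical theme going back to Tarski (see also \cite{CunPed79,Lev06}). The passage from $T$ to $V$ is in the spirit of the permanence results for selfless completely positive maps in \cite{GJKPR26}. What we add is condition \eqref{E:intro}, together with the proofs that it always holds and that it suffices.

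Section~\ref{S:prelim} fixes notation and states the quoted results. Section~\ref{S:transport} contains the separation argument, from which \eqref{E:intro} is deduced in Section~\ref{S:scalar}. Complete selflessness is proved in Section~\ref{S:PHP}, and the remaining assertions in Section~\ref{S:regularity}.

\section{Preliminaries}\label{S:prelim}

\subsection{Cantor actions and their crossed products}
Unless stated otherwise, $G$ is a countable discrete group acting on the Cantor set $X$, and the action is \emph{strictly ergodic}: it is minimal and has exactly one invariant Borel probability measure $\mu$. By minimality, $G$ is infinite and $\mu$ is nonatomic with full support.

Put $\alpha_g(f)(z)=f(g^{-1}z)$ for $f\in C(X)$. We realise $A=C(X)\rtimes_\lambda G$ on $H=\ell^2(G)\otimes L^2(X,\mu)$ by
\[
 f(\delta_s\otimes\xi)=\delta_s\otimes\alpha_{s^{-1}}(f)\xi,\qquad
 u_g(\delta_s\otimes\xi)=\delta_{gs}\otimes\xi .
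\]
For $K\subseteq G$, let $R_K$ be the projection onto $\ell^2(K)\otimes L^2(X,\mu)$. It commutes with $C(X)$, and $u_gR_Ku_g^*=R_{gK}$.

Let $A_0\subset A$ be the dense $*$-subalgebra of finite sums $y=\sum_sy_su_s$ with locally constant coefficients $y_s$. The \emph{support} of $y$ is $\{s:y_s\ne0\}$. The canonical expectation is given by $E(y)=y_e$, and so
\begin{equation}\label{E:coefficient}
 E(u_g^*yu_{g'})=\alpha_{g^{-1}}(y_{gg'^{-1}})\qquad(g,g'\in G).
\end{equation}
The faithful trace $\tau=\mu\circ E$ is the restriction to $A$ of the vector state $\psi$ on $B(H)$ given by $\Omega=\delta_e\otimes1$.

\subsection{Selflessness and complete selflessness}
The pair $(A,\tau)$ is \emph{selfless} \cite{Rob25} if the diagonal embedding of $A$ into a norm ultrapower $A^{\cU}$ extends to a state-preserving embedding of a reduced free product $(A,\tau)*(Q,\varphi)$, where $Q\ne\Cb$ and $\varphi$ has faithful GNS representation. It is \emph{completely selfless} \cite{Oza25} if the embedding can be chosen to induce a $*$-homomorphism $(A*Q)\otimes_{\min}C\to(A\otimes_{\min}C)^{\cU}$ for every C$^*$-algebra $C$.

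\begin{thm}[Ozawa {\cite[Theorem 13]{Oza25}}]\label{T:Ozawa}
The pair $(A,\tau)$ is completely selfless if, for some free ultrafilter $\cU$, there is an isometry $V\in B(H)^{\cU}$ with $V+V^*\in A^{\cU}$ such that $V^*xV=\tau(x)1$ and $\psi^{\cU}(xVV^*x^*)=0$ for all $x\in A$.
\end{thm}

\begin{thm}[Robert {\cite[Theorem 3.1]{Rob25}}]\label{T:Robert}
A unital C$^*$-algebra that is selfless with respect to a faithful tracial state $\tau$ is simple, has stable rank one, and has no quasitracial state other than $\tau$. It also has strict comparison: positive elements $a,b$ of its matrix algebras satisfy $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$.
\end{thm}

Here $\precsim$ is Cuntz subequivalence and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

\subsection{Ozawa's property PHP}
\begin{df}\label{D:PHP}
The group $G$ has \emph{property PHP} if the following holds for every finite $S\subseteq G$, every $\eta>0$, and all sufficiently large $n$. There are $t_i\in G$ and $C_i\subseteq D_i\subseteq G$, for $1\le i\le n$, such that, with
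\[
 C_i'=t_i^{-1}(G\setminus D_i),\qquad D_i'=t_i^{-1}(G\setminus C_i),
\]
the $2n|S|$ sets $sC_i$, $sC_i'$ ($s\in S$, $1\le i\le n$) are pairwise disjoint, and $\sum_i(1_{D_i}+1_{D_i'})\le\eta\sqrt n$ on $G$.
\end{df}

\section{Invariant measures and clopen transports}\label{S:transport}

Fix a nonempty clopen set $P\subseteq X$. A \emph{transport} of a clopen set $U$ into $P$ is a finite clopen partition $U=\bigsqcup_iU_i$ together with elements $g_i\in G$ such that $g_iU_i\subseteq P$. The images $g_iU_i$ may overlap, and we call the function $\sum_i1_{g_iU_i}$ the \emph{multiplicity} of the transport. Let $\cM(U)\subset C(X,\Rb)$ be the set of multiplicities of all transports of $U$ into $P$.

The translates of $P$ cover $X$ by minimality, so $\cM(U)$ is nonempty by compactness. Translating, restricting and joining transports shows that
\begin{equation}\label{E:M}
 \cM(gU)=\cM(U),\qquad \cM(U\sqcup U')=\cM(U)+\cM(U').
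\end{equation}
The identity transport gives $1_P\in\cM(P)$.

\begin{lemma}\label{L:transport}
The function $1_P$ lies in the norm-closed convex cone generated by $\cM(X)$.
\end{lemma}

\begin{proof}
If not, the Hahn--Banach theorem gives a bounded linear functional $\nu$ on $C(X,\Rb)$ with $\nu\le0$ on $\cM(X)$ and $\nu(1_P)>0$. For clopen $U$, put
\[
 \rho(U)=\sup\{\nu(f):f\in\cM(U)\}\in(-\infty,\infty].
\]
By \eqref{E:M}, $\rho$ is invariant and finitely additive. Moreover $\rho(X)\le0<\rho(P)$.

We check that $\rho$ is bounded. Fix $f_0\in\cM(X)$ and put $c=\|\nu\|\|f_0\|$. By \eqref{E:M}, each $\cM(U)$ contains a function $f$ with $0\le f\le f_0$, so $\rho(U)\ge-c$. Since $\rho(U)+\rho(X\setminus U)=\rho(X)\le0$, it follows that $\rho(U)\le c$ as well.

Hence $\rho$ defines a bounded functional on the locally constant functions, and so extends to an invariant signed Borel measure. Its positive and negative parts are invariant, so by unique ergodicity $\rho$ is a real multiple of $\mu$. This contradicts $\rho(X)\le0<\rho(P)$.
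\end{proof}

\section{Scalar coefficients in reduced crossed products}\label{S:scalar}

\begin{prop}\label{P:scalar}
For every finite $F\subset A_0$ and $\varepsilon>0$, there are $b_1,\dots,b_m\in A_0$ such that $\|\sum_kb_kb_k^*-1\|<\varepsilon$ and $E(b_k^*xb_k)\in\Cb1$ for all $x\in F$ and all $k$.
\end{prop}

\begin{proof}
Partition $X$ into nonempty clopen sets on which all the functions $E(x)$, $x\in F$, are constant. Let $P$ be one of these sets. To a transport $(U_i,g_i)_i$ of $X$ into $P$, associate $v=\sum_iu_{g_i}1_{U_i}\in A_0$. Since the $U_i$ are disjoint and $E$ is a $C(X)$-bimodule map,
\[
 vv^*=\sum_i1_{g_iU_i},\qquad
 E(v^*xv)=\sum_i1_{U_i}\,\alpha_{g_i^{-1}}(E(x)).
\]
The first function is the multiplicity of the transport. The second takes the value $E(x)(g_iz)$ at $z\in U_i$. As $g_iz\in P$, it is constant for $x\in F$.

By Lemma~\ref{L:transport}, $1_P$ is a norm limit of finite sums $\sum bb^*$ in which each $b$ is a nonnegative multiple of such a $v$. Now add these approximations over the members $P$ of the partition.
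\end{proof}

\section{Scalar coefficients and PHP}\label{S:PHP}

The next lemma is the construction in the proof of \cite[Theorem 14]{Oza25}, which was written out for crossed products in \cite[Theorem 1.4]{FKOP26}.

\begin{lemma}\label{L:PHP}
If $G$ has property PHP, there are contractions $T_j\in B(H)$, $j\in\Nb$, such that
\begin{enumerate}
\item $T_j^*yT_j\to\tau(y)1$ in norm for every $y\in A_0$ with $E(y)\in\Cb1$;
\item $\dist(T_j+T_j^*,A)\to0$;
\item $T_j^*\to0$ strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_j\ni e$ be finite sets increasing to $G$. Apply Definition~\ref{D:PHP} with $S=S_j$, $\eta=1/j$ and some $n\ge j$, and put
\[
 T_j=\frac1{\sqrt{2n}}\sum_{i=1}^n\bigl(R_{C_i}u_{t_i}+R_{C_i'}u_{t_i}^*\bigr).
\]

(i) The $2n$ summands have orthogonal ranges, so
\[
 T_j^*T_j=1-\frac1{2n}\sum_i(R_{D_i'}+R_{D_i}).
\]
Thus $\|T_j\|\le1$ and $T_j^*T_j\to1$ in norm. With $C=\bigcup_i(C_i\cup C_i')$, we have $T_j=R_CT_j$, and $C\cap sC=\emptyset$ for $s\in S_j\setminus\{e\}$. For such $s$ and any $f\in C(X)$,
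\[
 T_j^*fu_sT_j=T_j^*fR_CR_{sC}u_sT_j=0 .
\]
So for $y$ as in (i), we have $T_j^*yT_j=\tau(y)T_j^*T_j$ once $S_j$ contains the support of $y$.

(ii) We have $R_{C_i}u_{t_i}+u_{t_i}R_{C_i'}=(1-R_{D_i\setminus C_i})u_{t_i}=u_{t_i}-R_{D_i}u_{t_i}R_{D_i'}$. Hence $T_j+T_j^*$ differs from $(2n)^{-1/2}\sum_i(u_{t_i}+u_{t_i}^*)\in A$ by $(2n)^{-1/2}(Z+Z^*)$, where $Z=\sum_iR_{D_i}u_{t_i}R_{D_i'}$. Writing $Z$ as a row times a column gives
\[
 \|Z\|\le\Big\|\sum_iR_{D_i}\Big\|^{1/2}\Big\|\sum_iR_{D_i'}\Big\|^{1/2}\le\frac{\sqrt n}{j}.
\]

(iii) Each $s\in G$ lies in at most one of the sets $C_i$, $C_i'$. Therefore $\|T_j^*(\delta_s\otimes\xi)\|\le\|\xi\|/\sqrt{2n}$, and the vectors $\delta_s\otimes\xi$ span a dense subspace.
\end{proof}

\begin{thm}\label{T:selfless}
If $G$ has property PHP, then $(A,\tau)$ is completely selfless.
\end{thm}

\begin{proof}
Let $F\ni1$ be a finite subset of the unit ball of $A_0$, and let $0<\varepsilon<1$. Take $b_1,\dots,b_m$ from Proposition~\ref{P:scalar} and put $h=\sum_kb_kb_k^*$. Since $G$ is infinite, we can choose $g_{kl}\in G$, $1\le k,l\le m$, one after another, so that for $(k,l)\ne(k',l')$ the element $g_{kl}g_{k'l'}^{-1}$ lies outside the support of $b_k^*xb_{k'}$ for every $x\in F$. Put $a_{kl}=b_ku_{g_{kl}}$. By \eqref{E:coefficient}, for $x\in F$,
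\begin{equation}\label{E:orthogonal}
 E(a_{kl}^*xa_{k'l'})=
 \begin{cases}
 \tau(b_k^*xb_k)1&\text{if }(k,l)=(k',l'),\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
With $T_j$ as in Lemma~\ref{L:PHP}, define
\[
 W_j=\sum_{k,l}a_{kl}T_ja_{lk}^*.
\]
Exchanging $k$ and $l$ shows that $W_j^*=\sum_{k,l}a_{kl}T_j^*a_{lk}^*$. The $a_{kl}$ do not depend on $j$, so parts (ii) and (iii) of the lemma give $\dist(W_j+W_j^*,A)\to0$ and $W_j^*\to0$ strongly. For $x\in F$, part (i), \eqref{E:orthogonal} and the trace identity give, in norm,
\begin{align*}
 W_j^*xW_j&=\sum_{k,l,k',l'}a_{lk}\,T_j^*(a_{kl}^*xa_{k'l'})T_j\,a_{l'k'}^*\\
 &\longrightarrow\sum_{k,l}\tau(b_k^*xb_k)\,b_lb_l^*=\tau(xh)h .
\end{align*}
Since $\|h-1\|<\varepsilon$, we have $\|\tau(xh)h-\tau(x)1\|<3\varepsilon$. So for large $j$, the operator $W=W_j$ satisfies
\[
 \|W^*xW-\tau(x)1\|<3\varepsilon,\qquad
 \|W^*x^*\Omega\|<\varepsilon,\qquad
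 \dist(W+W^*,A)<\varepsilon
\]
for all $x\in F$. Taking $x=1$ shows that $\|W\|<2$.

Now let $F$ increase to a countable dense subset of the unit ball of $A$, and let $\varepsilon\to0$. The resulting bounded sequence of operators $W$ represents an element $V\in B(H)^{\cU}$, for any free ultrafilter $\cU$ on $\Nb$. As $\psi(xWW^*x^*)=\|W^*x^*\Omega\|^2$, this $V$ is an isometry satisfying the hypotheses of Theorem~\ref{T:Ozawa}.
\end{proof}

\section{Selfless crossed products and regularity}\label{S:regularity}

\subsection{Real rank zero}
That real rank zero follows from R{\o}rdam's criterion \cite[Proposition 7.1]{Ror04} is observed in \cite{Bel26}, where the remark is credited to Thiel. The criterion is stated for exact algebras, so we give the argument in the form we need. It uses the following fact \cite[Proposition 2.4]{Ror92}: if $B$ has stable rank one, $c\precsim d$ in $B_+$, and $\delta>0$, then $w(c-\delta)_+w^*\in\overline{dBd}$ for some unitary $w$ in the unitisation of $B$.

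\begin{prop}\label{P:rr0}
Let $A$ be any unital C$^*$-algebra with stable rank one and with strict comparison for a faithful tracial state $\tau$. If the traces of its projections are dense in $[0,1]$, then $A$ has real rank zero.
\end{prop}

\begin{proof}
Given $a=a^*\in A$ and $\delta>0$, we find an invertible self-adjoint element within $4\delta$ of $a$. If $a-\delta/2$ is invertible, we are done. Otherwise $d_\tau((a-\delta)_+)<d_\tau(a_+)$ by faithfulness. A projection $p$ with trace strictly between these numbers satisfies $(a-\delta)_+\precsim p\precsim a_+$. Replacing $p$ by an equivalent projection, we may assume that it lies in $B=\overline{a_+Aa_+}$.

Stable rank one and Cuntz subequivalence pass to hereditary subalgebras. The fact above therefore gives a projection $q=w^*pw\in B$ with $q(a-2\delta)_+=(a-2\delta)_+$. Also $qa_-=0$, since $q\in B$. The self-adjoint element
\[
 a'=(a-2\delta)_+-a_-+2\delta(2q-1)
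\]
commutes with $q$ and satisfies $qa'\ge2\delta q$ and $(1-q)a'\le-2\delta(1-q)$. So $a'$ is invertible, and $\|a-a'\|\le4\delta$.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Complete selflessness is Theorem~\ref{T:selfless}. Stable rank one, strict comparison and uniqueness of the quasitracial state follow by Theorem~\ref{T:Robert}. Since $\mu$ is nonatomic, $X$ has clopen partitions into sets of arbitrarily small measure. The numbers $\tau(1_U)=\mu(U)$, for $U$ clopen, are therefore dense in $[0,1]$, and Proposition~\ref{P:rr0} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:iff}]
One direction is Theorem~\ref{T:main}. Conversely, a selfless crossed product is simple and has only one tracial state, by Theorem~\ref{T:Robert}. A nonempty proper closed invariant set $Y\subset X$ would give a proper quotient $C(Y)\rtimes_\lambda G$, and distinct invariant probability measures would give distinct traces.
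\end{proof}

\begin{rem}
Question 1 of \cite{Bel26} asks for a strictly ergodic Cantor action which fails dynamical comparison but has a selfless crossed product. By Theorem~\ref{T:main}, such an action exists as soon as some strictly ergodic Cantor action of a countable group $G$ fails comparison. Indeed, one composes that action with a surjection $F_\infty\to G$ and uses property PHP for $F_\infty$. Minimal Cantor actions without comparison were constructed by Boldrini and Prasad \cite{BolPra26}, but we do not know of a uniquely ergodic one.
\end{rem}

\end{document}
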